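\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{A direct approach to the invariant theory of gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carroll and Chindris on rational invariants and moduli spaces for acyclic gentle algebras. Each weight space of semi-invariants on an irreducible component is identified with an explicit space of symmetric polynomials, from which the moduli space is read off. Neither normality nor $\theta$-stable decompositions are needed. The proof applies to all components and all weights, over any string algebra. We also recover the transcendence basis of Carroll and Chindris.
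\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. Algebras and modules are finite-dimensional, and modules are left modules.

The indecomposable modules over a tame algebra come in families with at most one parameter, so the quotients of its module varieties are expected to be very simple. Carroll and Chindris \cite{CC} confirmed this for the rational quotients, and for certain moduli spaces, of triangular gentle algebras. We prove their main theorem in the following form.

\begin{theorem}\label{main1}
Let $A=kQ/I$ be a string algebra, for instance a triangular gentle algebra, and let $C$ be an irreducible component of $\module(A,\dd)$. Let $m_1,\dots,m_n$ be the multiplicities of the distinct regular components in the generic decomposition of $C$.
\begin{enumerate}
\item The field $k(C)^{\GL(\dd)}$ is purely transcendental over $k$, of degree $N=m_1+\dots+m_n$.
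\item For every weight $\theta$ with $C^{ss}_\theta\neq\emptyset$, there is a subset $J\subseteq\{1,\dots,n\}$ such that $\M(C)^{ss}_\theta\simeq\prod_{i\in J}\PP^{m_i}$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1]{CC} the algebra is triangular gentle, and part (2) is stated when $C$ and its $\theta$-stable summands are regular. Our method also gives the explicit generators of \cite[Theorem 2]{CC}.

\begin{theorem}\label{main2}
Suppose in addition that $A$ is triangular gentle and $C$ is regular. Let $B_i(\lambda)$, $\lambda\in k^*$, be the generic band modules of the $i$-th summand of $C$. For each $i$, choose distinct $\lambda_{i0},\dots,\lambda_{im_i}\in k^*$. Then the quotients of generalized Schofield semi-invariants
$$
\overline c^{\,B_i(\lambda_{ij})}\big/\,\overline c^{\,B_i(\lambda_{i,j+1})},\qquad 1\le i\le n,\quad 0\le j<m_i,
$$
are algebraically independent and generate $k(C)^{\GL(\dd)}$.
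\end{theorem}

The proof in \cite{CC} constructs generic modules and their projective resolutions from up and down graphs \cite{Car}. It then uses homogeneity for tame algebras, the normality of varieties of complexes \cite{DS}, and a reduction theorem for $\theta$-stable decompositions \cite{Ch}. The later results on irreducible components of moduli spaces for acyclic gentle algebras \cite{CC2} and special biserial algebras \cite{CCKW} also rest on a normality theorem and a decomposition theorem, in the second case that of Chindris and Kinser \cite{CK}.

We compute the semi-invariants instead. A general module in $C$ is a sum of strings and bands, so a semi-invariant is a polynomial in the band parameters. If it is the determinant attached to a projective presentation, its non-zero roots are the band parameters of the cokernel, and these can be moved freely. This determines each weight space (Proposition \ref{weight}), and the resulting graded ring is visibly that of a product of projective spaces. Apart from standard algebraic geometry and invariant theory, Theorem \ref{main1} uses two classical results: the classification of modules over string algebras \cite{BR}, and the fact that determinants span the semi-invariants of any quiver \cite{SV}.

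Several ingredients are due to others. Determinantal semi-invariants were used to compute moduli spaces by Domokos and Lenzing \cite{DL} for concealed-canonical algebras and by Bobi\'nski \cite{Bob} for tame quasi-tilted algebras; these are the closest precedents for our method. The use of a whole space of presentations follows Derksen and Fei \cite{DF}. Lemma \ref{hom} is a form of the description of homomorphisms by Crawley-Boevey \cite{CB} and Krause \cite{Kr}, and we include its proof. Proposition \ref{factor} extends a formula obtained in \cite{Car,CC} from explicit matrices. The model for Theorem \ref{main2} is Ringel's basis for tame quivers \cite{Ri}.

Section \ref{background} contains general facts valid for every algebra. Section \ref{strings} treats homomorphisms and generic modules for string algebras, and Section \ref{semi} computes the weight spaces. The two theorems are proved in Section \ref{proofs}, and Section \ref{remarks} collects a few comments.

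\section{Background}\label{background}

\subsection{Module varieties and moduli spaces}
Let $A=kQ/I$ with $I$ admissible, and write $P_x$ for the indecomposable projective module at $x\in Q_0$. The group $G=\GL(\dd)=\prod_x\GL(\dd(x))$ acts on the affine variety $\module(A,\dd)$ of $\dd$-dimensional modules, with the isomorphism classes as orbits. Every irreducible component $C$ has a unique \emph{generic decomposition} $C=\overline{C_1\oplus\dots\oplus C_l}$, in which each $C_j$ is an irreducible component whose general module is indecomposable \cite[Theorem 1.1]{CBS}.

For $\theta\in\ZZ^{Q_0}$, let $\SI(C)_\theta\subseteq k[C]$ be the space on which $G$ acts by the character $\prod_x\det g(x)^{\theta(x)}$. Following King \cite{K}, put
$$
\M(C)^{ss}_\theta=\Proj\bigoplus_{q\ge0}\SI(C)_{q\theta}.
$$
This graded ring is finitely generated, and its degree zero part is $k$. In particular, weight spaces are finite-dimensional. We have $C^{ss}_\theta\ne\emptyset$ exactly when $\SI(C)_{q\theta}\neq0$ for some $q>0$.

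\subsection{Determinantal semi-invariants}
Let $\varphi:P^1\to P^0$ be a map between direct sums of the modules $P_x$. Let $\theta^\varphi(x)$ be the multiplicity of $P_x$ in $P^0$ minus its multiplicity in $P^1$. Since $\Hom_A(P_x,M)=M(x)$, the map $\Hom_A(\varphi,M)$ is a matrix with entries polynomial in $\varphi$ and $M$, and
\begin{equation}\label{kernel}
\ker\Hom_A(\varphi,M)=\Hom_A(\coker\varphi,M).
\end{equation}
If $\sum_x\theta^\varphi(x)\dd(x)=0$, this matrix is square, and $c^\varphi(M)=\det\Hom_A(\varphi,M)$ is a semi-invariant of weight $\theta^\varphi$. For a minimal presentation $\varphi$ of a module $X$, this is the generalized Schofield semi-invariant $\overline c^{\,X}$, which is well defined up to a non-zero scalar.

The same definition applies to $kQ$. The theorem of Schofield and Van den Bergh \cite[Theorem 2.3]{SV}, found independently in \cite{DW,DZ}, says that for any quiver $Q$ the functions $c^\varphi$ span the semi-invariants on $\module(kQ,\dd)$. Its extension to algebras appears in \cite{DW2,Do}; we need the following version.

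\begin{lemma}\label{span}
If $\SI(C)_\theta\neq0$, there are projective modules $P^1,P^0$ such that the functions $c^\varphi$, $\varphi\in\Hom_A(P^1,P^0)$, span $\SI(C)_\theta$.
\end{lemma}

\begin{proof}
As $G$ is linearly reductive, every element of $\SI(C)_\theta$ extends to a semi-invariant of weight $\theta$ on $\module(kQ,\dd)$. Reducing modulo $I$, we obtain a finite basis of $\SI(C)_\theta$ consisting of functions $c^\varphi$. Delete all summands $P_x$ with $\dd(x)=0$, which contribute no rows or columns. The vectors $\theta^\varphi$ are then all equal. Adding identity maps of projective modules therefore makes all the $\varphi$ have the same source and the same target, and does not change the $c^\varphi$.
\end{proof}

\begin{lemma}\label{deform}
Let $v\mapsto X(v)$ be a morphism from a variety to $\module(A,\dd')$, and let $\varphi:P^1\to P^0$ have cokernel $X(u)$. On a neighborhood of $u$ there is a morphism $v\mapsto\varphi_v\in\Hom_A(P^1,P^0)$ with $\varphi_u=\varphi$ and $\coker\varphi_v\simeq X(v)$.
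\end{lemma}

\begin{proof}
Define $\pi_v:P^0\to X(v)$ by sending the generators of $P^0$ to the same coordinate vectors as under the given surjection $P^0\to X(u)$. Near $u$ the map $\pi_v$ is surjective, so the spaces $(\ker\pi_v)(x)$ form a vector bundle for each $x\in Q_0$. Extend the images under $\varphi$ of the generators of $P^1$ to local sections of these bundles. This defines $\varphi_v:P^1\to\ker\pi_v$, which is surjective at $u$ and hence near $u$.
\end{proof}

\section{String algebras and gentle algebras}\label{strings}

\subsection{Strings and bands}
From now on $A=kQ/I$ is a \emph{string algebra}. This means that $I$ is generated by paths, that at most two arrows start and at most two end at each vertex, and that each arrow extends in at most one way on the left, and at most one on the right, to a path of length two outside $I$. The algebra is \emph{gentle} if moreover $I$ is generated by paths of length two and each arrow has at most one such extension on the left, and one on the right, inside $I$. It is \emph{triangular} if $Q$ is acyclic.

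Consider finite quivers $\Gamma$ labelled by a morphism $\Gamma\to Q$, such that no oriented path of $\Gamma$ has its label in $I$, and distinct arrows with a common tail or a common head have distinct labels. We call $\Gamma$ a \emph{string} if its underlying graph is a path, possibly a single vertex. We call it a \emph{band} if its underlying graph is a cycle and it has no non-trivial label-preserving automorphism. Fix one representative of each isomorphism class, and mark one arrow in each band.

A representation of $\Gamma$ gives an $A$-module by summing the spaces over each vertex of $Q$. For a string, placing $k$ at the vertices and identities on the arrows gives a \emph{string module}. For a band and $T\in\GL(m)$, placing $k^m$ at the vertices, $T$ on the marked arrow and identities on the other arrows gives a module $B_\Gamma(T)$. This is a \emph{band module} if $T$ is a Jordan block. By Butler and Ringel \cite[Section 3]{BR}, the string and band modules form a complete list, without repetitions, of the indecomposable $A$-modules.

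A \emph{type} $\sigma$ is a finite multiset of strings and bands. Let $S_\sigma$ be the direct sum of its string modules, and let $m_\Gamma$ be the multiplicity of the band $\Gamma$. Put
$$
M_\sigma(T)=S_\sigma\oplus\bigoplus_\Gamma B_\Gamma(T_\Gamma),\qquad T\in H_\sigma:=\prod_\Gamma\GL(m_\Gamma).
$$
By the classification and the Krull--Schmidt theorem, every module is isomorphic to some $M_\sigma(T)$, and it determines $\sigma$ and the conjugacy class of $T$.

\begin{lemma}\label{hom}
There are integers $h(\sigma,\sigma')\ge0$, additive in each argument, such that for all $U\in H_\sigma$ and $T\in H_{\sigma'}$,
$$
\dim\Hom_A(M_\sigma(U),M_{\sigma'}(T))=h(\sigma,\sigma')+\sum_\Gamma\dim\{f\mid fU_\Gamma=T_\Gamma f\}.
$$
\end{lemma}

\begin{proof}
By additivity, we may assume that the two modules come from representations $V$ of $\Gamma$ and $W$ of $\Gamma'$ as above, with spaces $k^m$ and $k^{m'}$. A homomorphism has a block $f_{u,v}:V(u)\to W(v)$ for each vertex $(u,v)$ of the fibre product $\Gamma\times_Q\Gamma'$. There is one equation
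$$
f_{u',v'}V(\alpha)=W(\beta)f_{u,v}
$$
for each arrow $a$ of $Q$, each $u$ over its tail and each $v'$ over its head. Here $\alpha:u\to u'$ and $\beta:v\to v'$ are the arrows labelled $a$. They are unique if they exist, and a missing arrow makes its side of the equation zero. As $V(\alpha)$ and $W(\beta)$ are invertible, a non-trivial equation either sets one block equal to zero, or makes the two blocks at the ends of an arrow of $\Gamma\times_Q\Gamma'$ determine each other.

The system therefore splits over the connected components $K$ of the fibre product. The projections of $K$ to $\Gamma$ and $\Gamma'$ are injective on the arrows at each vertex, so $K$ is a path or a cycle. A path contributes $0$ to the dimension if one of its blocks is set equal to zero, and $mm'$ otherwise. Which case occurs depends only on $\Gamma$, $\Gamma'$ and $K$. These contributions define $h$.

If $K$ is a cycle, both projections are coverings of bands. Since bands have no non-trivial automorphisms, each projection is the quotient of $K$ by the group of all its label-preserving rotations. Hence $\Gamma=\Gamma'$ and $K$ is the diagonal. On the diagonal no block is set equal to zero. The unmarked arrows make all blocks equal to one matrix $f$, and the marked arrow gives $fU_\Gamma=T_\Gamma f$.
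\end{proof}

\subsection{The type of a component}\label{type}
Let $C\subseteq\module(A,\dd)$ be an irreducible component. It is \emph{regular} if its general module is a direct sum of band modules.

There are finitely many types $\sigma$ of dimension vector $\dd$. The sets $Z_\sigma=G\cdot M_\sigma(H_\sigma)$ are irreducible and constructible, and they partition $\module(A,\dd)$. Thus $C=\overline{Z_\omega}$ for exactly one type $\omega$. Let $\Gamma_1,\dots,\Gamma_n$ be its distinct bands and $m_1,\dots,m_n$ their multiplicities. Put $N=\sum m_i$, $B_i=B_{\Gamma_i}$, and
$$
M(t)=S_\omega\oplus\bigoplus_{i=1}^n\bigoplus_{j=1}^{m_i}B_i(t_{ij}),\qquad t\in(k^*)^N.
$$
Diagonalizable matrices are dense, so the following morphism is dominant:
$$
\psi:G\times(k^*)^N\to C,\qquad \psi(g,t)=g\cdot M(t).
$$

This notation agrees with that of Theorem \ref{main1}. Indeed, apply the above to a summand $C_j$ of the generic decomposition of $C$. Its general module is indecomposable, so its type is a single string or a single band, and it is a band exactly when $C_j$ is regular. The direct sums of modules of these types are dense in $C$, so these types add up to $\omega$.

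Since $\psi$ is dominant, restriction to the modules $M(t)$ is injective on $k(C)^G$ and on each $\SI(C)_\theta$. We use it to identify
$$
k(C)^G\subseteq k(t),\qquad \SI(C)_\theta\subseteq k[t].
$$
These identifications respect products. Let $s_{i0}=1,s_{i1},\dots,s_{im_i}$ be the elementary symmetric polynomials in $t_{i1},\dots,t_{im_i}$, and set
\begin{equation}\label{ell}
\ell_i(\mu)=\prod_{j=1}^{m_i}(t_{ij}-\mu)=\sum_{j=0}^{m_i}s_{ij}\,(-\mu)^{m_i-j}.
\end{equation}

\section{Weight spaces of semi-invariants}\label{semi}

We keep the notation of Section \ref{type}.

\begin{prop}\label{factor}
Suppose that $c^\varphi$ is defined and non-zero on $C$, and write $\coker\varphi\simeq M_\sigma(U)$. Let $e_i\geq0$ be the size of $U_i:=U_{\Gamma_i}$, and let $\mu_{i1},\dots,\mu_{ie_i}$ be its eigenvalues.
\begin{enumerate}
\item There are $\gamma\in k^*$ and integers $p_i\ge0$ such that
\begin{equation}\label{formula}
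c^\varphi=\gamma\prod_{i=1}^n s_{im_i}^{\,p_i}\,\ell_i(\mu_{i1})\cdots\ell_i(\mu_{ie_i}).
\end{equation}
\item Let $\varphi_V$ be presentations of the modules $M_\sigma(V)$ that deform $\varphi$ as in Lemma \ref{deform}. For $V\in H_\sigma$ near $U$, the function $c^{\varphi_V}$ is non-zero on $C$ and has the same exponents $p_i$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) There is a matrix $\Phi_i(z)$ over $k[z]$ such that $\Hom_A(\varphi,B_i(T))=\Phi_i(T)$ for every invertible matrix $T$. The map $\Hom_A(\varphi,M(t))$ is the direct sum of the constant map $\Hom_A(\varphi,S_\omega)$ and the maps $\Phi_i(t_{ij})$. It is invertible for some $t$. Hence all these blocks are square, $\det\Phi_i\ne0$, and $c^\varphi$ is a non-zero multiple of $\prod_{i,j}\det\Phi_i(t_{ij})$. Moreover, $h(\sigma,\omega)=0$ by \eqref{kernel} and Lemma \ref{hom}, so $h(\sigma,\Gamma_i)=0$ for all $i$.

Let $T$ be a Jordan block with eigenvalue $\mu\neq0$. Using \eqref{kernel} and Lemma \ref{hom} again,
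$$
\dim\ker\Phi_i(T)=\dim\{f\mid fU_i=Tf\}.
$$
Take $T$ of large size. The right side is then the algebraic multiplicity of $\mu$ as an eigenvalue of $U_i$. The left side is the multiplicity of $\mu$ as a root of $\det\Phi_i$, as one sees by putting $\Phi_i$ in Smith normal form. So $\det\Phi_i(z)$ is a non-zero multiple of $z^{p_i}\prod_r(z-\mu_{ir})$ for some $p_i\geq0$. This gives \eqref{formula}.

(2) The coefficients of $c^{\varphi_V}\in k[t]$ are regular functions of $V$. Thus, for $V$ near $U$, every monomial of $c^\varphi$ occurs in $c^{\varphi_V}$. By (1), the lowest and highest powers of $t_{i1}$ in $c^{\varphi_V}$ are $p_i(V)$ and $p_i(V)+e_i$. Therefore $p_i(V)\le p_i$ and $p_i(V)+e_i\ge p_i+e_i$.
\end{proof}

For $p,e\in\ZZ_{\geq0}^n$, let $L(p,e)\subseteq k[t]$ be the span of the products
\begin{equation}\label{box}
\prod_{i=1}^n s_{im_i}^{\,p_i}\,s_{i,j(i,1)}\cdots s_{i,j(i,e_i)},\qquad 0\le j(i,r)\le m_i.
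\end{equation}
Equivalently, $L(p,e)$ is $\prod_i s_{im_i}^{\,p_i}$ times the space of polynomials in the $s_{ij}$ that have total degree at most $e_i$ in $s_{i1},\dots,s_{im_i}$ for each $i$.

\begin{prop}\label{weight}
Every non-zero weight space $\SI(C)_\theta$ is equal to some $L(p,e)$.
\end{prop}

\begin{proof}
Choose $P^1,P^0$ as in Lemma \ref{span}, and let $\varphi\in\Hom_A(P^1,P^0)$ satisfy $c^\varphi\ne0$. With $p,e$ as in Proposition \ref{factor}, we claim that
$$
c^\varphi\in L(p,e)\subseteq\SI(C)_\theta.
$$
Regard the product in \eqref{formula} as a polynomial in the variables $\mu_{ir}$. By \eqref{ell}, its coefficients are, up to sign, exactly the products \eqref{box}. This proves that $c^\varphi\in L(p,e)$. As $V$ ranges over a neighborhood of $U$, the eigenvalues of the $V_i$ range over a dense set of tuples $(\mu_{ir})$. By Proposition \ref{factor}(2), the values of our polynomial at all these tuples lie in $\SI(C)_\theta$. Hence so do its coefficients, and the claim follows.

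Being finite-dimensional, $\SI(C)_\theta$ contains only finitely many of the spaces $L(p,e)$. By the claim, the corresponding closed sets $\{\varphi\mid c^\varphi\in L(p,e)\}$ cover the vector space $\Hom_A(P^1,P^0)$. This space is irreducible, so one $L(p,e)\subseteq\SI(C)_\theta$ contains every $c^\varphi$. By Lemma \ref{span} it is all of $\SI(C)_\theta$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
(1) Permuting $t_{i1},\dots,t_{im_i}$ does not change the isomorphism class of $M(t)$. So $k(C)^G$ lies in the field of rational functions symmetric in each group of variables. That field is generated by the $N$ algebraically independent elements $s_{ij}$ with $j\ge1$.

Conversely, view $s_{ij}$ as a function on $G\times(k^*)^N$. By the classification, it is constant on the fibres of $\psi$. Let $Y\subseteq C\times\mathbb A^1$ be the closure of the image of $(\psi,s_{ij})$. The projection $Y\to C$ is dominant and is injective on a dense open set, so it is birational, the characteristic being zero. Hence $s_{ij}=f\circ\psi$ for some $f\in k(C)$. As $\psi$ is dominant and equivariant, $f$ is $G$-invariant. Thus
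\begin{equation}\label{field}
k(C)^G=k(s_{ij}\mid 1\le i\le n,\ 1\le j\le m_i).
\end{equation}

(2) Replacing $\theta$ by a positive multiple does not change $\M(C)^{ss}_\theta$. We may therefore assume that $R=\bigoplus_{q\geq0}\SI(C)_{q\theta}$ is generated by $R_1\neq0$. By Proposition \ref{weight}, $R_1=L(p,e)$ for some $p,e$, and so $R_q=L(qp,qe)$ for all $q$. Dividing $R_q$ by $\prod_is_{im_i}^{\,qp_i}$ and homogenizing each group of variables $s_{i1},\dots,s_{im_i}$ gives an isomorphism of graded rings
$$
R\simeq\bigoplus_{q\ge0}\ \bigotimes_{i=1}^n\Sym^{qe_i}(k^{m_i+1}).
$$
This is the homogeneous coordinate ring of a Segre--Veronese embedding of $\prod_{e_i>0}\PP^{m_i}$, where an empty product is a point.
\end{proof}

For Theorem \ref{main2} we must know that the $\overline c^{\,B_i(\lambda)}$ do not vanish on $C$. This is the only place where gentleness matters. The dimension count in the next lemma is the usual one for varieties of complexes; compare \cite[Section 3]{CCKW} and \cite[Section 7]{GLS}.

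\begin{lemma}\label{regular}
If $A$ is triangular gentle and $C$ is regular, then $h(\omega,\omega)=0$.
\end{lemma}

\begin{proof}
For $t$ with distinct coordinates, $\psi^{-1}(M(t))$ is a finite union of copies of $\Aut_A M(t)$, which has dimension $h(\omega,\omega)+N$ by Lemma \ref{hom}. Hence $\dim C=\dim G-h(\omega,\omega)$, and it suffices to prove that $\dim C\ge\dim G$.

Since $A$ is gentle, the arrows at each vertex $x$ can be divided into two possibly empty \emph{sides}, with these properties: each side has at most one incoming arrow $a$ and at most one outgoing arrow $b$, and a path of length two through $x$ lies in $I$ exactly when its arrows are on the same side.

Choose a direct sum of band modules $M\in C$ that lies on no other component, and let $r_a$ be the rank of $M(a)$. At a vertex of a band, the labels of the two arrows lie on different sides. Therefore each side $\{a,b\}$ at $x$ satisfies $\operatorname{Im}M(a)=\ker M(b)$ and $r_a+r_b=\dd(x)$, a missing arrow being read as a zero map.

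Now choose a subspace of $k^{\dd(x)}$ of dimension $r_a$ for each side $\{a,b\}$ at each $x$. For each arrow, choose a linear map whose kernel and image are the subspaces of its sides at its tail and head. These choices form a bundle over a product of Grassmannians with fibre $\prod_a\GL(r_a)$. Each arrow belongs to two sides, so this irreducible variety has dimension
$$
\sum_{\text{sides}}r_ar_b+\sum_{a\in Q_1}r_a^2=\frac12\sum_{\text{sides}}(r_a+r_b)^2=\sum_{x\in Q_0}\dd(x)^2=\dim G.
$$
It maps injectively to $\module(A,\dd)$. Its image contains $M$, and therefore lies in $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $i$. Let $\varphi:P^1\to P^0$ be a minimal presentation of $X=B_i(\lambda)$. Band modules are fixed by the Auslander--Reiten translation $\tau$ \cite[Section 3]{BR}. The formula of \cite[Theorem 1.4]{AR} therefore reads, for every module $Y$,
$$
\dim\Hom_A(P^0,Y)-\dim\Hom_A(P^1,Y)=\dim\Hom_A(X,Y)-\dim\Hom_A(Y,X).
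$$
Take $Y=M(t)$ with all coordinates of $t$ different from $\lambda$. Both terms on the right vanish by Lemmas \ref{hom} and \ref{regular}. So $\overline c^{\,X}$ is defined on $C$, and it is non-zero by \eqref{kernel}.

Next take $Y$ to be the simple module at $x$. The multiplicity of $P_x$ in $P^0$ is $\dim\Hom_A(X,Y)$, so its multiplicity in $P^1$ is $\dim\Hom_A(Y,X)$. By Lemma \ref{hom}, neither depends on $\lambda$. Thus the weight of $\overline c^{\,B_i(\lambda)}$ is independent of $\lambda$, and the deformations of $\varphi$ given by Lemma \ref{deform} are again minimal presentations. Proposition \ref{factor} now gives
$$
\overline c^{\,B_i(\lambda)}=\gamma(\lambda)\,\ell_i(\lambda)\prod_{l=1}^ns_{lm_l}^{\,p_l},\qquad\gamma(\lambda)\in k^*,
$$
with exponents $p_l$ that are locally constant, and hence constant, for $\lambda\in k^*$.

The quotients in the theorem are therefore rational invariants, equal up to non-zero scalars to $\ell_i(\lambda_{ij})/\ell_i(\lambda_{i,j+1})$. The field they generate contains every $\ell_i(\lambda_{ij})/\ell_i(\lambda_{i0})$. By \eqref{ell} and the Vandermonde determinant, it contains $s_{ij}/\ell_i(\lambda_{i0})$ for $0\le j\le m_i$. Since $s_{i0}=1$, it contains every $s_{ij}$, and so it equals $k(C)^G$ by \eqref{field}. Finally, $N$ generators of a field of transcendence degree $N$ are algebraically independent.
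\end{proof}

\section{Concluding remarks}\label{remarks}

Every irreducible component of $\M(A,\dd)^{ss}_\theta$ has the form $\M(C)^{ss}_\theta$ for an irreducible component $C$ of $\module(A,\dd)$. Theorem \ref{main1}(2) thus also gives \cite[Theorem 1]{CC2} and the string algebra case of \cite[Theorem 1]{CCKW}.

The proof shows that only bands with Schur modules can contribute a factor to the moduli space. Indeed, if $e_i>0$ in Proposition \ref{factor}, then $\Gamma_i$ occurs in both $\sigma$ and $\omega$. Since $h(\sigma,\omega)=0$, we get $h(\Gamma_i,\Gamma_i)=0$, and so $\operatorname{End}_A B_i(\lambda)=k$. This explains the butterfly algebra discussed in \cite[Section 6]{CC}. Its indecomposable regular component is not Schur, so all non-empty moduli spaces of that component are points, although its rational quotient is a curve.

\end{document}
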